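\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\q}{\mathbb Q}
\newcommand{\st}{\mathrm s}
\newcommand{\un}{\mathrm u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Products with a negatively curved factor]
{Isoparametric Hypersurfaces in Products with a Negatively Curved Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of negative curvature with universal cover $Y$.
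We prove that, if the metric is real analytic and $M$ contains an isoparametric
hypersurface, however small, then $M$ is locally symmetric. For smooth metrics
that are not locally symmetric, we prove that every isoparametric family of a
product $N\times Y$ is pulled back from $N$. Here $N$ can be any simply connected
space form, or any contractible manifold with cocompact isometry group. One
ingredient is a constant angle theorem for arbitrary Riemannian products.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{isoparametric} if, locally, it and
all sufficiently close parallel hypersurfaces have constant mean curvature. The
global version of this notion is that of an \emph{isoparametric family}: the
connected components of the level sets of a nonconstant function $F$ for which
$\|\nabla F\|^2$ and $\Delta F$ are smooth functions of $F$.

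Cartan~\cite{cartan} classified the isoparametric hypersurfaces of hyperbolic space.
Products of space forms have been treated more recently, first with two-dimensional
factors~\cite{gao,urbano}. De Lima and Pipoli~\cite{dLP} proved that the isoparametric
hypersurfaces of a non-flat product $\q_{\epsilon_1}^{n_1}\times\q_{\epsilon_2}^{n_2}$
have constant angle, and classified them for $\epsilon_1\epsilon_2\le0$. Li, Tan and
Yao~\cite{LTY} then settled the case of $\h^m\times\h^n$; see~\cite{CLY,twang} for
related results. These works depend on solving the Jacobi equation explicitly, which
is possible because the factors are symmetric.

This leaves open a more basic question: \emph{which factors can contribute to an
isoparametric hypersurface at all?} We answer it for negatively curved factors with
a compact quotient. Only the symmetric ones do.

Throughout the paper, $M$ is a closed connected Riemannian manifold of dimension
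$n\ge2$ and negative sectional curvature, and $Y$ is its universal cover. The
\emph{angle function} of a hypersurface of a product, with unit normal
$\nu=\nu_1+\nu_2$, is $\varTheta=\|\nu_1\|^2-\|\nu_2\|^2$. Our first result is
elementary, and makes no assumption on curvature.

\begin{restatable}{theorem}{thmangle}\label{thm-angle}
Let $Z_1$ and $Z_2$ be complete connected Riemannian manifolds, and let $u$ be a smooth
function on $Z_1\times Z_2$ with $\|\nabla u\|=1$. Then the level sets of $u$ all have the
same constant angle function.
\end{restatable}

In particular, isoparametric families without focal submanifolds have constant angle
in every simply connected complete product. This can fail in the presence of focal
submanifolds, even if the factors are homogeneous; see Ex.~\ref{ex-berger}. We use
Theorem~\ref{thm-angle} to prove the following.

\begin{restatable}{theorem}{thmproduct}\label{thm-product}
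Let $N$ be a complete Riemannian manifold with cocompact isometry group. Assume that $N$
is either contractible, or the product of a round sphere $\s^m$, $m\ge2$, with a
Hadamard manifold. Then the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N\times Y$ carries an isoparametric family whose members are not all of the form
$\varSigma\times Y$, $\varSigma\subset N$.
\item $M$ is locally symmetric.
\end{enumerate}
\end{restatable}

Here $N$, or its Hadamard factor, may be a point. Applying the theorem to one factor at a
time reduces the classification problem in a large class of products to the symmetric case.

\begin{corollary}
Let $Z$ be the product of a simply connected space form with finitely many universal covers
of closed negatively curved manifolds. Write $Z=Z_0\times Z_1$, where $Z_1$ collects the
factors that are not symmetric. Then the isoparametric families of $Z$ are precisely the
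products of those of $Z_0$ with $Z_1$.
\end{corollary}

For analytic metrics, the existence of one arbitrarily small isoparametric
hypersurface already determines the local geometry of $M$.

\begin{restatable}{theorem}{thmlocal}\label{thm-local}
Assume that $M$ is real analytic. Then the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ contains a nonempty isoparametric hypersurface, not necessarily complete.
\item $M$ is locally symmetric.
\end{enumerate}
\end{restatable}

Recall that a manifold is \emph{harmonic} if all its small geodesic spheres are
isoparametric. The Lichnerowicz conjecture for closed negatively curved manifolds,
established by the work of Foulon--Labourie~\cite{FL}, Benoist--Foulon--Labourie~\cite{BFL}
and Besson--Courtois--Gallot~\cite{BCG}, says that a harmonic $M$ is locally symmetric.
Harmonic manifolds are analytic, and Theorem~\ref{thm-local} replaces the hypothesis on all
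spheres by one on a single germ of hypersurface, of any shape. It shows, for instance, that
the nonsymmetric manifolds of Gromov and Thurston~\cite{GT} contain no isoparametric
hypersurface for any analytic metric of negative curvature. This applies to the Einstein
metrics of Fine and Premoselli~\cite{FP}.

Our proofs end with the rigidity theorem of~\cite{FL,BFL,BCG}, which requires horospheres
of constant mean curvature. Such horospheres are easy to obtain when the parallels of the
hypersurface converge to a horosphere. The difficulty is that the parallels may instead
expand in some directions and contract in others, both in the future and in the past.
We overcome this with a barrier argument along the expanding directions
(Prop.~\ref{prop-barrier}). In spirit, it is close to Zeghib's theorem~\cite{zeghib} that $M$
has no $C^1$ geodesic foliation, but our hypersurfaces are not invariant under any group.
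In the local case, the contracting directions shrink to a point, and we first have to
restore them (Prop.~\ref{prop-extension}). For this, we combine the method of
Sternberg and Nelson~\cite{nelson} for flat perturbations with a Noetherian argument of
the kind used for Bautin ideals.

Compactness, negative curvature and, in Theorem~\ref{thm-local}, analyticity cannot be
omitted; see Ex.~\ref{ex-sharp}. We do not address the classification in the
symmetric case, nor a local version of Theorem~\ref{thm-product}.

Section~\ref{sec-prelim} contains background material and an a priori estimate.
Section~\ref{sec-tame} studies the limits of parallel hypersurfaces in $Y$.
Theorems~\ref{thm-angle}, \ref{thm-product} and~\ref{thm-local} are proved in
Sections~\ref{sec-angle}, \ref{sec-product} and~\ref{sec-local}, respectively.

\section{Preliminaries}\label{sec-prelim}

\subsection{Distance functions and isoparametric families}
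A \emph{distance function} is a smooth function $u$ with $\|\nabla u\|=1$. Its gradient
lines are geodesics, which we parametrize by the values of $u$ and prolong to $\R$. Along
such a geodesic $\gamma$, the Hessian $S=\nabla^2u|_{\gamma'^\perp}$ satisfies the Riccati equation
\begin{equation}\label{eq-riccati}
S'+S^2+R_{\gamma'}=0,
\end{equation}
where $R_{\gamma'}$ is the Jacobi operator. We denote by $\varLambda$ the space of normal
Jacobi fields along $\gamma$ with $J'=SJ$. A time $s$ is \emph{focal} if some nonzero
$J\in\varLambda$ vanishes at $s$. The focal times are the zeros of the Jacobian $D(s)$ of the
parallel displacement of the level sets, and $D'/D=\tr S$. We shall use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If the curvature is bounded and $[s-1,s+1]$ contains no focal time, then $\|S(s)\|$ is
bounded in terms of the curvature bound.
\item On any interval, the number of focal times and the number of times conjugate to $0$,
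counted with multiplicity, differ by at most the dimension of the manifold~\cite{lytchak}.
\end{enumerate}

Let $Z$ be complete and simply connected. By the structure theory of transnormal
functions~\cite{bolton,miyaoka,wang}, an isoparametric family of $Z$ consists of the level sets
of a continuous surjection
\[
t\colon Z\to I,\qquad I=\R,\ [0,\infty)\ \text{or}\ [0,L].
\]
The level sets over the endpoints of $I$ are submanifolds of codimension at least two, called
\emph{focal}, and the other level sets are tubes around them. Away from the focal submanifolds, $t$ is a
distance function with $\Delta t=H(t)$ for a smooth function $H$.

The next estimate is obtained by iterating Bochner's formula. It matters that it is
pointwise, so that the size of the domain plays no role.

\begin{lemma}\label{lem-bochner}
Assume that the curvature tensor of $Z$ and all its covariant derivatives are bounded. Then
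there are constants $C_j$, depending only on $Z$, with the following property. Let $u$ be a
distance function near $x\in Z$ with $\Delta u=H(u)$. If the gradient line through $x$ has no
focal time in $[u(x)-1,u(x)+1]$, then $\|\nabla^ju(x)\|\le C_j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By (F1) and~\eqref{eq-riccati}, every derivative $H^{(i)}(u(x))$ is bounded in terms of $Z$.
Let $\mathcal P_j$ be the class of universal polynomial expressions, contractions included, in
$\nabla u,\dots,\nabla^ju$, the functions $H^{(i)}(u)$, and the covariant derivatives of the
curvature. Commuting derivatives gives $\Delta\nabla^ju\in\mathcal P_j$. By the Leibniz rule,
$\Delta\mathcal P_j\subset\mathcal P_{j+1}$.

Bochner's formula gives $\|\nabla^2u\|^2=-H'(u)-\Ric(\nabla u,\nabla u)\in\mathcal P_1$. If
$\|\nabla^ju\|^2\in\mathcal P_{j-1}$, then
\[
2\|\nabla^{j+1}u\|^2=\Delta\|\nabla^ju\|^2-2\la\nabla^ju,\Delta\nabla^ju\ra\in\mathcal P_j.
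\]
So each derivative of $u$ at $x$ is bounded in terms of the preceding ones.
\end{proof}

\subsection{Some geometric aspects of $Y$}
After scaling, the curvature of $M$ is at most $-1$. Let $\varGamma$ be the group of deck
transformations of $Y$, and let $\varphi_s$ be the geodesic flow. For $\xi\in\partial Y$, we denote by $b_\xi$ a
Busemann function at $\xi$, so that its gradient lines issue from $\xi$. Given a unit vector
$v=\nabla b_\xi(x)$, set
\[
S^\un(v)=\nabla^2b_\xi|_{v^\perp},\qquad S^\st(v)=-S^\un(-v).
\]
These operators are continuous on the unit tangent bundle $SM$, and $S^\un\ge1$. The following facts
are classical; see~\cite{eberlein,KH}.
\begin{enumerate}[label=(N\arabic*)]
\item The normal Jacobi fields along a geodesic split as $E^\st\oplus E^\un$, where the summands are given by
$J'=S^\st J$ and $J'=S^\un J$. They are contracted, at least at the rate $e^{-|s|}$, in the future
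and in the past, respectively.
\item The distance $d(s)$ between the points at time $s$ of two gradient lines of $b_\xi$ satisfies
$\sinh(d(s+\sigma)/2)\ge e^\sigma\sinh(d(s)/2)$ for $\sigma\ge0$.
\item If $\xi'\ne\xi$, then $b_{\xi'}$ tends to $+\infty$ at infinity in each horoball of $\xi$. Moreover,
$\|\nabla b_{\xi'}-\nabla b_\xi\|(x)\to0$ as the distance from $x$ to the geodesic joining $\xi$ and
$\xi'$ tends to infinity.
\item The geodesic flow of $M$ is topologically mixing. Hence $\varphi_s\times\varphi_s$ has a dense
forward orbit in $SM\times SM$.
\end{enumerate}

We also need the following deep result; cf.~\cite[Thm.~3.6]{knieper}. For $n=2$, it is immediate
from~\eqref{eq-riccati}.

\begin{theorem}[\cite{BFL,BCG,FL}]\label{thm-rigidity}
If the function $U=\tr S^\un$ is constant on $SM$, then $M$ is locally symmetric.
\end{theorem}

For the application to products, we have to weaken the isoparametric condition.

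\begin{definition}
A distance function $\beta\colon Y\to\R$ is \emph{$C$-balanced} if, for any two of its gradient lines
$\gamma_1,\gamma_2$, the function
\[
s\in\R\longmapsto\Delta\beta(\gamma_1(s))-\Delta\beta(\gamma_2(s))
\]
has total variation at most $C$.
\end{definition}

This property is preserved by composing with isometries, adding constants, changing sign, and
taking $C^2_{\rm loc}$ limits.

\begin{proposition}\label{prop-balanced}
If some Busemann function $b_\xi$ is $C$-balanced, then $M$ is locally symmetric.
\end{proposition}

\begin{proof}
By (N4), there is a pair in $SM\times SM$ with dense forward orbit. Lift it to a pair of vectors whose
geodesics end at points $\eta_1,\eta_2\in\partial Y\setminus\{\xi\}$, and let $\gamma_i$ be the gradient line of
$b_\xi$ ending at $\eta_i$. Up to a shift of time in each component, $(\gamma_1',\gamma_2')$ is forward
asymptotic to the lifted orbit. Therefore, its projection accumulates at every point of $SM\times SM$ as
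$s\to+\infty$.

On the other hand, $U(\gamma_1'(s))-U(\gamma_2'(s))$ has bounded variation, and so it converges. Hence
$U(v_1)-U(v_2)$ is constant on $SM\times SM$. It vanishes on the diagonal, so $U$ is constant, and
Theorem~\ref{thm-rigidity} applies.
\end{proof}

\section{Hypersurfaces of $Y$ with tame parallels}\label{sec-tame}

No assumption on the mean curvature is made in this section.

\begin{definition}
Let $\varSigma\subset Y$ be a hypersurface with unit normal $\nu$. We say that $\varSigma$ is \emph{tame} if there are
constants $s_0$ and $C_j$ such that:
\begin{itemize}
\item the parallels $\varSigma_s=\{\exp_p(s\nu_p)\,;\,p\in\varSigma\}$ are immersed for $s\ge s_0$;
\item the local distance functions $u$ with $u=s$ on $\varSigma_s$ satisfy $\|\nabla^ju\|\le C_j$ along these
parallels, for all $j\ge1$.
\end{itemize}
\end{definition}

To each normal geodesic of $\varSigma$ we associate the integers
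\[
k^\st=\dim(\varLambda\cap E^\st),\qquad k^\un=\dim(\varLambda\cap E^\un).
\]
They are upper semicontinuous on $\varSigma$, their sum is at most $n-1$, and they are interchanged when
the orientation is reversed. In particular, $k^\st$ is constant on the nonempty open set where it is
minimal.

We first describe what remains of $\varSigma$ in the far future.

\begin{proposition}\label{prop-limit}
Let $\varSigma$ be tame, with $k^\st\equiv k\le n-2$. Then there exist sequences $s_i\to\infty$ and
$g_i\in\varGamma$, a point $\xi\in\partial Y$, a closed submanifold $W\subset Y$ of codimension $k$, and a field
$\hat u$ of formal Taylor series along $W$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W$ is a union of gradient lines of $b_\xi$. It has a tubular neighborhood of uniform radius, and
its second fundamental form is bounded, together with each of its derivatives.
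\item $\hat u$ is the limit of the Taylor series of $u\circ g_i^{-1}-s_i$ along immersed submanifolds
converging smoothly to $W$. In particular, $\|\nabla^j\hat u\|\le C_j$, and the derivative of $\nabla^j\hat u$
along $W$ is given by $\nabla^{j+1}\hat u$.
\item Along each gradient line in $W$, the space $\varLambda$ defined by $\hat u$ is the sum of the fields
tangent to $W$, which lie in $E^\un$, and of a $k$-dimensional subspace of $E^\st$.
\item $b_\xi-\hat u$ and its gradient vanish on $W$, and $\nabla^2(b_\xi-\hat u)(z,z)\ge2$ for every unit
normal $z$ to $W$.
\end{enumerate}
If $k=0$, then $W=Y$ and $\hat u$ is the Taylor series of $b_\xi$.
\end{proposition}

\begin{proof}
Since $k^\st$ is constant, the spaces $\varLambda^\st=\varLambda\cap E^\st$ define a continuous subbundle of
$T\varSigma$. Choose a compact disc $V\subset\varSigma$ of dimension $n-1-k\ge1$ transverse to it. Let $\gamma$ be
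the normal geodesic through the center of $V$, and let $V_s\subset\varSigma_s$ be the parallel image of $V$.

The Jacobi fields tangent to $V$ form a space that meets $E^\st$ trivially. By (N1), they are eventually
expanded exponentially, and their directions approach $E^\un$, uniformly on $V$. Since $S$ is bounded,
the norms $\|J\|$ and $\|J\|+\|J'\|$ are uniformly equivalent on $\varLambda$. Thus, for large $s$,
\[
T\varSigma_s=TV_s\oplus\varLambda^\st\quad\text{along }V_s,
\]
and the angle between the summands is bounded below. For a suitable fixed $\sigma$, the parallel displacement
$\varSigma_s\to\varSigma_{s+\sigma}$ expands the first summand and contracts the second, each by a factor of at least $2$.

Near each of its points, write $V_s$ as a graph over its tangent space with values in $\varLambda^\st$, using
exponential coordinates of $\varSigma_s$. By tameness, the parallel displacements have uniformly bounded
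derivatives in these coordinates. By the chain rule, for $j\ge2$ the $j$-th derivative of the graph of
$V_{s+\sigma}$ is the sum of two terms. One is the image of the $j$-th derivative for $V_s$ under a linear map of norm
at most $1/2$, and the other is bounded in terms of derivatives of lower order. By induction on $j$, the second
fundamental form of $V_s$ and all its derivatives are bounded, uniformly in $s$.

Choose $s_i\to\infty$ and $g_i\in\varGamma$ such that $g_i\gamma'(s_i)$ converges. The intrinsic distance from
$\gamma(s)$ to $\partial V_s$ tends to infinity. Hence, after passing to a subsequence, the pointed immersions
$g_iV_{s_i+s}$ converge smoothly to complete connected immersed submanifolds $W_s$, $s\in\R$. The tensors
$\nabla^j(u\circ g_i^{-1}-s_i)$ converge along them, and this defines $\hat u$. The unit field $\nabla\hat u$ along
$W_0$ is tangent to $E^\un$, so the geodesics that it defines are mutually asymptotic in the past. They are
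therefore gradient lines of a Busemann function $b_\xi$. We normalize it so that $W_s\subset\{b_\xi=s\}$, and
set $W=\bigcup_sW_s$. Then (b) and (c) hold.

To prove (a), it remains to show that $W$ is properly and uniformly embedded. By the bound on the second fundamental
forms, there is $\delta>0$ such that points at intrinsic distance $\rho\le\delta$ in any $W_s$ are at
distance at least $\rho/2$ in $Y$. Take two points of $W_s$ at intrinsic distance $\rho>\delta$. Their intrinsic
distance was equal to $\delta$ at some earlier time $s-\sigma$. Since $S^\un$ is bounded, $\sigma\to\infty$ as
$\rho\to\infty$. By (N2), their distance in $Y$ is at least $\delta/2$, and tends to infinity with $\rho$.
This gives (a).

Finally, $\nabla^2(b_\xi-\hat u)$ vanishes on $TW$, and agrees with $S^\un-S^\st\ge2$ on the stable summand
in (c). A unit normal to $W$ has a component of norm at least $1$ in that summand. This gives (d).
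\end{proof}

We denote by $r$ the distance to $W$. The next proposition says that a distance function defined around $W$
cannot have unstable directions everywhere.

\begin{proposition}\label{prop-barrier}
Let $W$ and $\hat u$ be as in Proposition~\ref{prop-limit}, with $k\ge1$. Let $\beta$ be a distance function on
$\{r<\epsilon_0\}$, $\epsilon_0>0$, with bounded derivatives, whose $2$-jet along $W$ is that of $\hat u$. Assume that
the level sets of $\beta$, oriented by $-\nabla\beta$, are tame. Then $k^\un=0$ on some gradient line of $\beta$.
\end{proposition}

\begin{proof}
Set $b=b_\xi$ and $G=b-\beta$. The Hessian of $G$ is bounded and uniformly continuous. By
Proposition~\ref{prop-limit}(d), we can fix $\epsilon\in(0,\min\{1,\epsilon_0\})$ such that
\begin{equation}\label{eq-G}
r^2/2\le G\le1\quad\text{and}\quad\|\nabla G\|\le1\qquad\text{on }\{r\le\epsilon\}.
\end{equation}

\medskip\noindent\emph{Step 1: a barrier.}
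As $k\ge1$, some gradient line $c$ of $b$ is not contained in $W$. Let $\xi'=c(+\infty)$, $b'=b_{\xi'}$
and $f=b'-b$. For $y\in W_0$, let $\gamma_y$ be the gradient line of $b$ through $y$. The convex function
$s\mapsto d(\gamma_y(s),c)$ tends to $0$ at $-\infty$ and is not identically zero, so it increases to infinity. For
$s\ge0$ and fixed $R$, the sets
\[
\{y\in W_0\,;\,d(\gamma_y(s),c)\le R\}
\]
are thus compact, nested, and have empty intersection. Hence $d(W_s,c)\to\infty$. By (N3), we can fix $s$ such that
\begin{equation}\label{eq-f}
\|\nabla f\|\le\epsilon/8\qquad\text{on the $2\epsilon$-neighborhood of }W_s.
\end{equation}

Consider the closed set
\[
\varSigma=\{\beta=s\}\cap\{r\le\epsilon\}\supset W_s .
\]
On it, $b=s+G\le s+1$. So, by (N3), $b'$ attains a minimum $\mu_0$ on $W_s$, and a minimum $\mu\le\mu_0$ on $\varSigma$.

Let $x\in\varSigma$, and let $y\in W$ be nearest to $x$. Then $|b(y)-s|=|\beta(y)-\beta(x)|\le\epsilon$, so that $x$ lies within
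$2\epsilon$ of a point $y_0\in W_s$. If $r(x)=\epsilon$, then~\eqref{eq-G} and~\eqref{eq-f} give
\[
b'(x)=s+f(x)+G(x)\ge s+f(y_0)-\frac{\epsilon^2}4+\frac{\epsilon^2}2\ge\mu+\frac{\epsilon^2}4 .
\]
Put $\delta=\epsilon^2/8$. It follows that
\[
K=\{x\in\varSigma\,;\,b'(x)\le\mu+\delta\}
\]
is a compact subset of $\{r<\epsilon\}$, and that $b'=\mu+\delta$ on its frontier $\partial K$ in the level set
$\{\beta=s\}$. Let $x_0\in K$ satisfy $b'(x_0)=\mu$. At $x_0$ we have $\nabla b'=\pm\nabla\beta$. The sign is positive,
since $\|\nabla b'-\nabla\beta\|\le\|\nabla f\|+\|\nabla G\|<2$.

\medskip\noindent\emph{Step 2: $k^\un=0$ at $x_0$.}
For $x\in K$ and $\sigma\ge0$, write $x_\sigma=\exp_x(-\sigma\nabla\beta)$, and let $K_\sigma$ be the corresponding
parallel of $K$. We have $b'(x_\sigma)\ge b'(x)-\sigma$, with equality for $x=x_0$. Consequently,
\[
d\bigl(x_\sigma,(x_0)_\sigma\bigr)\ge b'(x_\sigma)-b'((x_0)_\sigma)\ge\delta\qquad\forall x\in\partial K .
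\]
Thus, for every large $\sigma$, the immersed hypersurface $K_\sigma$ contains the intrinsic ball of radius $\delta$ about
$(x_0)_\sigma$.

By tameness, the maps $K_\sigma\to K_{\sigma+1}$ are uniformly $C^2$ near these points. By (N1), along the orbit of
$x_0$ they contract $\varLambda\cap E^\un$ exponentially and eventually expand a complement exponentially, the angle
between the two being bounded below. The Hadamard--Perron theorem~\cite[Thm.~6.2.8]{KH} then provides, for each large
$\sigma$, a disc in $K_\sigma$ of dimension $k^\un$ and of uniform radius, centered at $(x_0)_\sigma$, whose points have
orbits asymptotic to that of $x_0$.

Suppose that $k^\un\ge1$. Then there is $\delta'>0$ such that, for each large $\sigma$, some $x\in K$ satisfies
\[
d\bigl(x_\sigma,(x_0)_\sigma\bigr)\ge\delta'\qquad\text{and}\qquad
\lim_{\tau\to\infty}d\bigl(x_\tau,(x_0)_\tau\bigr)=0 .
\]
The two geodesics are gradient lines of $b'$, and $b'(x)=b'(x_0)$. So (N2) gives
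\[
\sinh\bigl(d(x,x_0)/2\bigr)\ge e^\sigma\sinh(\delta'/2).
\]
For large $\sigma$, this contradicts the compactness of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm-angle}}\label{sec-angle}

\thmangle*

\begin{proof}
Let $x,y\in Z_1\times Z_2$. Denote by $(a_1,a_2)$ and $(c_1,c_2)$ the norms of the two components of $\nabla u$ at $x$
and at $y$, respectively. Both are unit vectors of $\R^2$. The geodesics $\gamma_x,\gamma_y$ starting from these points in the
direction of $\nabla u$ are complete gradient lines, and their projections to the factors have constant speed. As $u$ is
$1$-Lipschitz, we have for $s\to+\infty$
\[
2s+u(x)-u(y)\le d(\gamma_x(s),\gamma_y(-s))\le s\sqrt{(a_1+c_1)^2+(a_2+c_2)^2}+O(1).
\]
The sum of the two unit vectors therefore has norm at least $2$, and so they coincide.
\end{proof}

\begin{example}\label{ex-berger}
Let $\eta$ be the unit Hopf field of $\s^3\subset\mathbb C^2$, and let $\s^3_\lambda$ be the Berger sphere obtained by
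multiplying the length of $\eta$ by $\lambda>1$. Set $c=\sqrt{1-\lambda^{-2}}$ and
\[
F(z_1,z_2,s)=\operatorname{Re}(e^{\mathrm ics}z_1)\qquad\text{on }\s^3_\lambda\times\R .
\]
The Laplacian of $\s^3_\lambda$ is the round one minus $c^2\eta^2$, and $\partial_sF=c\,\eta F$. It follows that
$\|\nabla F\|^2=1-F^2$ and $\Delta F=-3F$, so $F$ defines an isoparametric family. Its angle function is not constant,
for $|\partial_sF|=c\,|\operatorname{Im}(e^{\mathrm ics}z_1)|$ is not constant on the regular level sets.
\end{example}

\section{Proof of Theorem~\ref{thm-product}}\label{sec-product}

We need two lemmas. The first one is the main consequence of Section~\ref{sec-tame}.

\begin{lemma}\label{lem-entire}
Suppose that $Y$ carries a $C$-balanced distance function, each of whose derivatives of positive order is bounded. Then $M$ is
locally symmetric.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $C$-balanced distance functions on $Y$ which satisfy the same bounds on their derivatives as the
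given one. It is invariant under $\varGamma$, addition of constants and change of sign. Modulo constants, it is compact
in $C^\infty_{\rm loc}$. The level sets of its elements are tame for both orientations.

We claim that $k^\st=0$ somewhere for some element of $\mathcal H$. Take $\beta\in\mathcal H$ and an open piece
$\varSigma$ of a level set on which $k^\st\equiv k$. We may assume that $k\ge1$. If $k=n-1$, then $k^\un=0$, and $-\beta$ has the
required property. If $k\le n-2$, apply Proposition~\ref{prop-limit} to $\varSigma$. A subsequence of
$\beta\circ g_i^{-1}-s_i$ converges to some $\beta'\in\mathcal H$, whose Taylor series along $W$ is $\hat u$. By
Proposition~\ref{prop-barrier}, $k^\un=0$ on some gradient line of $\beta'$. So $-\beta'$ has the required property.

By semicontinuity, $k^\st\equiv0$ on an open piece of a level set of this element. Applying Proposition~\ref{prop-limit} to
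that piece shows that $\mathcal H$ contains a Busemann function. Now Proposition~\ref{prop-balanced} applies.
\end{proof}

\begin{lemma}\label{lem-topology}
Let $P$ be a complete Riemannian manifold with a nonconstant smooth function $f$ satisfying
$\|\nabla f\|^2=\omega^2(1-f^2)$, $\omega>0$. Assume that each of the sets $F_\pm=f^{-1}(\pm1)$ is a submanifold of
constant codimension $m_\pm+1\ge2$. Then $P$ is not contractible.
\end{lemma}

\begin{proof}
By completeness, $F_+$ and $F_-$ are nonempty. By~\cite{wang}, $P$ is the union of two disc bundles over $F_\pm$, glued
along $\varSigma=f^{-1}(0)$, which is an $\s^{m_\pm}$-bundle over $F_\pm$. We use cohomology with coefficients in $\mathbb Z_2$. Let
$d_\pm$ be the largest degree in which $H^*(F_\pm)$ is nonzero, and assume that $d_+\ge d_-$. The Gysin sequence shows that
$H^{d_++m_+}(\varSigma)$ surjects onto $H^{d_+}(F_+)\ne0$. If $P$ were contractible, the Mayer--Vietoris sequence would
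give $H^q(\varSigma)=H^q(F_+)\oplus H^q(F_-)$ for all $q\ge1$. For $q=d_++m_+$, this is a contradiction.
\end{proof}

\thmproduct*

\begin{proof}
If $M$ is locally symmetric, then $\Delta b_\xi$ is constant, and the level sets of $(x,y)\mapsto b_\xi(y)$ form a family
as in (i).

Conversely, let $t\colon Z=N\times Y\to I$ define a family as in (i). We use the subscripts $N$ and $Y$ for derivatives
along the factors. There is a regular point $p$ of $t$ at which $a=\|\nabla_Yt\|>0$.

\medskip\noindent\emph{Step 1: $I$ is unbounded.}
Suppose that $I=[0,L]$. Then $f=\cos(\pi t/L)$ is smooth on $Z$, and satisfies the hypotheses of
Lemma~\ref{lem-topology}. So $N$ is not contractible, and we can write $Z=\s^m\times P$, where $P$ is a Hadamard manifold having
$Y$ as a factor. Let $\kappa^2$ be the curvature of $\s^m$.

Every normal geodesic meets the two focal submanifolds alternately, at intervals of length $L$. So it has
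$(m_++m_-)T/2L+O(1)$ focal times in $[0,T]$, counted with multiplicity. If its spherical component has speed $\varrho$,
then it has $(m-1)\kappa\varrho T/\pi+O(1)$ conjugate times there. By (F2), $\varrho$ is the same for all normal geodesics.
Hence $\|\nabla_Pt\|$ is a constant $c\ge a>0$.

In particular, every unit normal to a focal submanifold has a nonzero component along $P$. The slice $\{x\}\times P$
through $p$ is therefore transverse to both focal submanifolds. The restriction of $f$ to this slice satisfies the hypotheses
of Lemma~\ref{lem-topology}, with $\omega=c\pi/L$. This is impossible, since $P$ is contractible.

\medskip\noindent\emph{Step 2: passing to a limit.}
Let $\gamma$ be the gradient line through $p$. By Step 1, it remains a gradient line for all later times, and
$\|\nabla_Yt\|=a$ along it. By Lemma~\ref{lem-bochner}, all derivatives of $t$ of positive order are bounded on
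$\{t\ge t(p)+1\}$. Choose $s_i\to\infty$ and $g_i\in{\rm Iso}(N)\times\varGamma$ such that $g_i\gamma(s_i)$ stays in a
compact set. A subsequence of $t\circ g_i^{-1}-s_i$ converges in $C^\infty_{\rm loc}$ to a distance function $u\colon Z\to\R$ with
bounded derivatives. It satisfies $\Delta u=H(u)$ for some smooth function $H$, and $\|\nabla_Yu\|=a$ at some point. By
Theorem~\ref{thm-angle},
\[
\|\nabla_Yu\|\equiv a .
\]

\medskip\noindent\emph{Step 3: the slices are balanced.}
Applying $\frac12\Delta_N$ to $\|\nabla_Yu\|^2=a^2$ gives
\begin{equation}\label{eq-monotone}
\la\nabla_Y\Delta_Nu,\nabla_Yu\ra=-\|\nabla_N\nabla_Yu\|^2\le0 .
\end{equation}
Fix $x\in N$, and define the functions $\beta=u(x,\cdot)/a$ and $w=\Delta_Nu(x,\cdot)$ on $Y$. Then $\beta$ is a
distance function with bounded derivatives, and
\[
a\,\Delta\beta=H(a\beta)-w .
\]
The function $w$ is bounded and, by~\eqref{eq-monotone}, it is monotone along each gradient line of $\beta$. Hence $\beta$ is
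$C$-balanced with $C=4\sup|w|/a$. By Lemma~\ref{lem-entire}, $M$ is locally symmetric.
\end{proof}

\section{Proof of Theorem~\ref{thm-local}}\label{sec-local}

In this section, $M$ is real analytic.

\begin{lemma}\label{lem-tame}
Let $\varSigma\subset Y$ be a connected oriented isoparametric hypersurface. Then the Jacobian $D(s)$, $s\in\R$, is the
same for all normal geodesics, and $\varSigma$ is tame for both orientations.
\end{lemma}

\begin{proof}
Along each normal geodesic, $D$ is analytic in $s$, $D(0)=1$ and $D'/D=\tr S$. For small $s$, it is locally
independent of the geodesic, and so the same is true for all $s$. By (F2), $D$ has finitely many zeros. Thus the parallels
$\varSigma_s$ with $|s|$ large are immersed and have constant mean curvature, and Lemma~\ref{lem-bochner} applies.
\end{proof}

The limit provided by Proposition~\ref{prop-limit} is only a field of Taylor series along $W$, whereas
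Proposition~\ref{prop-barrier} requires a function on a tube. To pass from one to the other, we use the fact that an analytic
function cannot decay arbitrarily fast along a bounded orbit of an analytic vector field.

\begin{lemma}\label{lem-noether}
Let $X$ be an analytic vector field and $e$ an analytic function on a real analytic manifold, and let $\mathcal K$ be a
compact subset. Then there exist $\ell\ge1$ and $L>0$ such that the function
\[
E=\Bigl(\sum_{j<\ell}(X^je)^2\Bigr)^{1/2}
\]
satisfies $E(z(s))\ge\exp(-Ls)\,E(z(0))$ along every orbit $z\colon[0,\infty)\to\mathcal K$ of $X$.
\end{lemma}

\begin{proof}
The ring of analytic germs at a point is Noetherian. Hence, near each point, some $X^je$ is a linear combination of
$e,\dots,X^{j-1}e$ with analytic coefficients. Differentiating, we see that the same holds for all larger $j$. By
compactness, there are $\ell$ and $C$ such that $|X^\ell e|\le CE$ on $\mathcal K$. Then $|X(E^2)|\le2LE^2$ on $\mathcal K$ for
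some $L$, and the claim follows.
\end{proof}

Let us apply Proposition~\ref{prop-limit} to an isoparametric hypersurface. Fix a gradient line $\gamma_0\subset W$ of
$b_\xi$, and set $H(s)=\Delta\hat u(\gamma_0(s))$. By (b), the identities
\begin{equation}\label{eq-formal}
\|\nabla\hat u\|^2=1,\qquad\Delta\hat u=H(\hat u)
\end{equation}
hold as identities of formal series at every point of $W$.

\begin{proposition}\label{prop-extension}
In this setting, there exist $\epsilon_0>0$ and a distance function $\beta$ on $\{r<\epsilon_0\}$ which satisfies
$\Delta\beta=H(\beta)$ and the hypotheses of Proposition~\ref{prop-barrier}.
\end{proposition}

\begin{proof}
Fix a large integer $m$, to be specified below. Constants denoted by $C$, the implied constants, and the radii of the tubes may depend
on $m$. All of them are uniform along $W$.

\medskip\noindent\emph{Step 1: an approximate solution.}
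For $y\in W$ and a small vector $z$ normal to $W$ at $y$, let $\tilde u(\exp_yz)$ be the value at $z$ of the Taylor polynomial
of order $m$ of $\hat u$ at $y$, in normal coordinates. By Proposition~\ref{prop-limit}(a) and (b), $\tilde u$ is a smooth
function on a tube around $W$, it has bounded derivatives, and its $m$-jet along $W$ is that of $\hat u$. By~\eqref{eq-formal},
$\|\nabla\tilde u\|^2-1$ vanishes to order $m$ along $W$. On a thin enough tube, $\nabla^2\tilde u$ is bounded independently of $m$.

Let $\psi_s$ be the flow of $\nabla\tilde u$. It preserves $W$, and its linearization along $W$ is given by the Jacobi fields in
$\varLambda$. By Proposition~\ref{prop-limit}(c) and (N1), it contracts the normal bundle of $W$ at the rate $e^{-s}$. So, on a
sufficiently thin tube, $\psi_s$ is defined for all $s\ge0$, and
\begin{equation}\label{eq-contract}
r(\psi_s(q))\le Ce^{-s/2}r(q).
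\end{equation}

\medskip\noindent\emph{Step 2: an exact distance function.}
Regard $\iota=\nabla\tilde u$ as a map into $TY$, and set
\[
\iota_s=\varphi_{-s}\circ\iota\circ\psi_s,\qquad s\ge0 .
\]
The orbits of $\psi$ have covariant acceleration $\frac12\nabla\|\nabla\tilde u\|^2$, which vanishes to order $m-1$ along $W$.
Hence, for $0\le\sigma\le1$, the maps $\iota_\sigma$ and $\iota$ differ at $q$ by $O(r(q)^{m-2})$, together with their first
derivatives.

The first derivative of $\psi_s$, and the first two derivatives of $\varphi_{-s}$ near the unit tangent bundle, grow at most
exponentially in $s$, at rates independent of $m$. Since $\iota_{s+\sigma}=\varphi_{-s}\circ\iota_\sigma\circ\psi_s$, it follows
from~\eqref{eq-contract} that $\iota_{s+\sigma}$ and $\iota_s$ differ at $q$, together with their first derivatives, by
\[
O\bigl(e^{L_0s}e^{-(m-2)s/2}\,r(q)^{m-2}\bigr),
\]
where $L_0$ does not depend on $m$. Assume that $m-2>2L_0$. Then $\iota_s$ converges in $C^1$ to a map $\iota_\infty$ such that
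\begin{equation}\label{eq-wave}
\iota_\infty-\iota=O(r^{m-2})\ \text{ in }C^1,\qquad\varphi_s\circ\iota_\infty=\iota_\infty\circ\psi_s\quad(s\ge0).
\end{equation}

The map $\iota_\infty$ takes values in unit vectors, because $\|\iota_s\|=\|\iota\circ\psi_s\|\to1$. It is Lagrangian,
because $\iota$ is Lagrangian and the geodesic flow is symplectic. By~\eqref{eq-wave}, over a thinner tube its image is the graph of a
closed $C^1$ unit one-form, which agrees with $d\tilde u$ along $W$. The tube retracts onto $W$, so this form has a primitive $\beta$
equal to $\tilde u$ on $W$. Thus $\beta$ is of class $C^2$, $\|\nabla\beta\|=1$, and
\begin{equation}\label{eq-close}
\beta-\tilde u=O(r^{m-2})\ \text{ in }C^2 .
\end{equation}
By~\eqref{eq-contract} and~\eqref{eq-wave}, the gradient lines of $\beta$ starting near $W$ remain in the tube, and satisfy
$r=O(e^{-s/2})$. Along them, $\nabla^2\beta$ solves~\eqref{eq-riccati}.

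\medskip\noindent\emph{Step 3: the mean curvature.}
Let $\mathcal E$ be the analytic manifold of pairs $(v,S)$, where $v\in SM$ and $S$ is a symmetric operator on $v^\perp$. The geodesic flow
and equation~\eqref{eq-riccati} define an analytic vector field $X_0$ on $\mathcal E$. On $\mathcal E\times\mathcal E$, consider
\[
X=(X_0,X_0),\qquad e\bigl((v_1,S_1),(v_2,S_2)\bigr)=\tr S_1-\tr S_2 .
\]
To a point $q$ of the tube, associate the pair
\[
z(q)=\Bigl((\nabla\beta,\nabla^2\beta)(q),\ (\nabla\hat u,\nabla^2\hat u)\bigl(\gamma_0(\beta(q))\bigr)\Bigr)
\in\mathcal E\times\mathcal E .
\]
The map $z$ sends gradient lines of $\beta$ to orbits of $X$, and $e(z(q))=\Delta\beta(q)-H(\beta(q))$. If the tube is thin enough, $z$ takes
values in a compact set $\mathcal K$ that does not depend on $m$. Let $\ell$, $L$ and $E$ be given by Lemma~\ref{lem-noether}.

The function $Q_j=X_0^j(\tr S)$ is a polynomial in $v$, $S$ and the covariant derivatives of the curvature, and
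\[
X^je(z(q))=Q_j(\nabla\beta,\nabla^2\beta)(q)-H^{(j)}(\beta(q)).
\]
Differentiating~\eqref{eq-formal} along $\nabla\hat u$ gives the formal identity
$Q_j(\nabla\hat u,\nabla^2\hat u)=H^{(j)}(\hat u)$. Together with~\eqref{eq-close}, this yields $E(z(q))=O(r(q)^{m-2})$. So, along the gradient
line starting at $q$,
\[
e^{-Ls}E(z(q))\le Ce^{-(m-2)s/2}\qquad\forall s\ge0 .
\]
Choosing $m-2>2\max\{L,L_0\}$ forces $E(z(q))=0$. Therefore $\Delta\beta=H(\beta)$ on a tube around $W$, and $\beta$ is smooth there, by
elliptic regularity.

\medskip\noindent\emph{Step 4: the bounds.}
Along any gradient line of $\beta$, the Jacobian agrees on an interval with a constant multiple of the Jacobian along $\gamma_0$. By analyticity,
this holds on all of $\R$. The Jacobian along $\gamma_0$ has no zeros, since $\nabla^2\hat u$ is bounded. So the gradient lines of
$\beta$ have no focal times, and all parallels of its level sets have constant mean curvature. By Lemma~\ref{lem-bochner}, $\beta$ has bounded
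derivatives and its level sets are tame for both orientations. Finally, by~\eqref{eq-close}, its $2$-jet along $W$ is that of $\hat u$.
\end{proof}

\thmlocal*

\begin{proof}
If $M$ is locally symmetric, then small geodesic spheres are isoparametric.

Conversely, lift a small piece of an isoparametric hypersurface of $M$ to a connected oriented hypersurface $\varSigma\subset Y$. After shrinking
it, we can assume that $k^\st\equiv k$. By Lemma~\ref{lem-tame}, $\varSigma$ is tame.

We first reduce to the case $k=0$. If $k=n-1$, it suffices to reverse the orientation. If $1\le k\le n-2$, then
Propositions~\ref{prop-limit}, \ref{prop-extension} and~\ref{prop-barrier} provide a distance function $\beta$ with isoparametric level sets, which has a
gradient line with $k^\un=0$. We replace $\varSigma$ by a small piece of a level set through this line, oriented by $-\nabla\beta$.

Now assume that $k=0$. By Proposition~\ref{prop-limit} and~\eqref{eq-formal}, there is a Busemann function with $\Delta b_\xi=H(b_\xi)$ on $Y$.
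This function is $0$-balanced. By Proposition~\ref{prop-balanced}, $M$ is locally symmetric.
\end{proof}

We close by showing that the hypotheses on $M$ are needed.

\begin{example}\label{ex-sharp}
(1) The metric $ds^2+e^{2s}dx^2+e^{4s}dy^2$ on $\R^3$ is homogeneous, negatively curved and not symmetric. The level sets of $s$ form an
isoparametric family. So the existence of a compact quotient cannot be dropped.

(2) Take a closed hyperbolic $3$-manifold which fibers over the circle. By Moser's theorem, the monodromy can be chosen to preserve an area form. The manifold then
has a metric $ds^2+g_s$ in which all the $g_s$ have that area form. The fibers are equidistant and minimal, so they lift to an isoparametric family. This
metric is not locally symmetric, because $\h^3$ has no isoparametric family of minimal surfaces~\cite{cartan}. So negative curvature of the given metric cannot
be replaced by a hypothesis on the topology of $M$.

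(3) Perturb a closed hyperbolic manifold smoothly outside a small ball. The result can be taken negatively curved and not locally symmetric, and it still contains
isoparametric spheres. So analyticity cannot be dropped from Theorem~\ref{thm-local}.
\end{example}

\end{document}
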